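\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{C2}{Corollary 2}
\numberwithin{equation}{section}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\eps}{\varepsilon}

\title{The largest cohomology groups of simple $SL_2$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=SL_2$ over an algebraically closed field of characteristic $p>0$. For every $n$ we find the maximum of $\dim H^n(G,V)$ over all $p$ and all irreducible $G$-modules $V$. For each fixed $p$ we find the degrees in which the maximum is $1$, an asymptotic formula for it, and modules attaining it in every large degree.
\end{abstract}

\section{Introduction}

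Let $K$ be an algebraically closed field of characteristic $p>0$ and let $G$ be the algebraic group $SL_2$ over $K$. Write $L(r)$ for the irreducible $G$-module of highest weight $r\geq0$, and $V^{[j]}$ for the $j$th Frobenius twist of a module $V$. We study
\[M_p(n)=\max_{r\geq0}\,\dim H^n(G,L(r)).\]
Stewart \cite{St1} listed the $L(r)$ with non-zero second cohomology and found that $M_p(2)=1$.

Our result in arbitrary degree involves two power series. Let $P_n$ be the number of ways to write $1$ as an unordered sum of $n$ powers of $1/2$, and put
\[P(t)=\sum_{n\geq1}P_nt^n=t+t^2+t^3+2t^4+3t^5+5t^6+9t^7+\cdots.\]
For odd $p$, let $\xi(b)=pb+1$ for even $b$ and $\xi(b)=pb+p-3$ for odd $b$, and put
\[A_p(t)=t+\sum t^{(\xi(b_1)-b_1)+\dots+(\xi(b_l)-b_l)},\]
the sum being over all integer sequences with $l\geq1$, $b_1=1$ and $2\leq b_{j+1}\leq \xi(b_j)$. Let $\rho_2$ be the positive root of $P(t)=1$, and for odd $p$ let $\rho_p$ be the positive root of $A_p(t)=1$. For $p=2,3,5,7$ the number $1/\rho_p$ is about $2.28$, $1.68$, $1.30$, $1.21$. We write $[t^n]$ for the coefficient of $t^n$.

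\begin{T1}
\begin{enumerate}
\item[(i)] $M_p(n)=1$ if and only if $n\leq\max(2,2p-3)$.
\item[(ii)] Every irreducible $G$-module $V$ satisfies
\[\sum_{n\geq0}\rho_p^{\,n}\dim H^n(G,V)\leq1,\]
and there is a constant $C_p>0$ such that $M_p(n)\sim C_p\,\rho_p^{-n}/\sqrt n$ as $n\to\infty$.
\item[(iii)] If $p=2$ and $n\geq1$, then $M_2(n)=\max_{1\leq k\leq n}[t^n]P(t)^k$. The $k$th of these coefficients is $\dim H^n(G,V)$ for
\[V=L(1)^{[n+1]}\otimes L(1)^{[2(n+1)]}\otimes\dots\otimes L(1)^{[k(n+1)]}.\]
\item[(iv)] If $p>2$ and $n$ is large enough in terms of $p$, then every irreducible $V$ with $\dim H^n(G,V)=M_p(n)$ is a Frobenius twist of one of the modules
\[W_N=L(p-2)\otimes L(p-3)^{[1]}\otimes\dots\otimes L(p-3)^{[N-1]}\otimes L(1)^{[N]}\quad(N\geq1).\]
\end{enumerate}
\end{T1}

Comparing the different characteristics gives the best possible bound depending on the degree alone.

\begin{C2}
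For every $n\geq1$,
\[\max_pM_p(n)=\max_{1\leq k\leq n}[t^n]P(t)^k.\]
If $n\geq3$, this maximum is attained only for $p=2$, and it is greater than $P_n$.
\end{C2}

For $n=1,\dots,10$ the values are $1,1,2,3,6,13,27,55,120,258$. Stewart suggested at the end of \cite{St2} that the maximum is $P_n$, so the corollary shows that this fails in every degree $n\geq3$. (Its failure for $n=3$ can already be read from \cite[Theorem A]{Riz}.) Both extremal families continue families in the list of \cite{St1}. Indeed $W_2=L(2p^2-2p-2)$, while for $k=2$ the module in (iii) is a twist of $L(2p-2+(2p-2)p^{n+1})$. We do not make the threshold in (iv) explicit, and we do not know whether twists of the $W_N$ attain $M_p(n)$ in every positive degree.

Parker \cite{Par} gave recursions which determine each $H^n(G,L(r))$, and they are our starting point. Related descriptions are due to Miemietz and Turner \cite{MT} and, for the finite groups $SL_2(p^e)$, to Carlson \cite{Car}. That $M_p(n)$ is bounded independently of $p$ is a case of a theorem of Parshall and Scott \cite{PS}. Rizkallah \cite{Riz} treated degree three and proved $M_p(n)=1$ for $n<p$; part (i) gives the exact range. Stewart \cite{St2} obtained exponential lower bounds, showing in particular that $\dim H^n(G,L(2^n))=P_n$ when $p=2$. Lux, Ngo and Zhang \cite{LNZ} proved the upper bound $(2n+7)n4^ne^{2\pi n/\sqrt3}$. For $p\geq5$, Benzel, Conner, Ngo and Pham \cite{BCNP} lowered this to $2n+7$ times the $n$th Fibonacci number, and remarked that their bound is not sharp.

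For $p=2$ our counting is parallel to the treatment of ordered sums of powers by Krenn and Wagner \cite[\S7]{KW}. Most of the work concerns odd $p$. There we turn Parker's recursion into a product of positive operators, one for each digit of $r$, and find a positive function which none of them increases. We then extract coefficients by the spectral method of Nagaev \cite{Nag}. Section 2 contains the proof of Theorem 1 and ends with the deduction of Corollary 2.

\section{Proof of Theorem 1}

Put $D=2p-2$, and let $\Delta(x)$ be the Weyl module of highest weight $x$. For $r\geq0$ let $r=\sum r_kp^k$ be its $p$-adic expansion and let $r^{(k)}=\lfloor r/p^k\rfloor$.

Let $x=pb+i$ with $0\leq i<p$. Call an integer $a\geq0$ \emph{admissible} for $(x,r)$ in the following three cases: $i=r_0\leq p-2$ and $a$ is even; $i=p-2-r_0$ and $a$ is odd; $i=r_0=p-1$ and $a=0$. The next statement combines \cite[\S3 and \S6]{Par} with the linkage principle. The formulas are also displayed in \cite[\S2]{St2}, both for $p=2$ and for odd $p$.

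\begin{prop}[Parker]\label{parker}
With the sum taken over the admissible $a\leq n$,
\[\Ext^n_G(\Delta(x),L(r))\cong\bigoplus_a\Ext^{n-a}_G(\Delta(b+a),L(r^{(1)})).\]
\end{prop}

We first recast this in terms of words. A \emph{letter} is an element of $\{0,\dots,p-1\}$. For a letter $w$ and an integer $b\geq0$ put
\[x(w,b)=\begin{cases}pb+p-2-w&\text{if $w\leq p-2$ and $b$ is odd},\\ pb+w&\text{otherwise},\end{cases}\qquad c(w,b)=x(w,b)-b.\]
Thus $c(p-1,b)=(p-1)(b+1)$, and for $w\leq p-2$ we have
\begin{equation}\label{cost}
c(w,2m)=Dm+w,\qquad c(w,2m-1)=Dm-1-w.
\end{equation}
In all cases $c(w,b)$ is strictly increasing in $b$, and $c(w,0)=w$.

Given $r$, define letters $w_k$ by $r^{(k)}=x(w_k,r^{(k+1)})$. Working downwards from large $k$, one sees that $r\mapsto(w_k)$ is a bijection onto the sequences of letters which are eventually zero. If $r>0$ and $w_0=0$, the \emph{word of $r$} is $w_m\cdots w_1$, where $m$ is maximal with $w_m\neq0$. Every word with non-zero first letter occurs. For odd $p$ we have $x(1,b)=\xi(b)$, which is always odd. It follows that $1^N0^j$ is the word of the highest weight of $W_N^{[j]}$.

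A \emph{walk} reads a word from left to right and has a \emph{state} $x\geq0$. On reading $w$ in state $x$, it chooses an integer $b$ with $0\leq b\leq x$, where $b=x$ is compulsory if $w=p-1$. It then pays $c(w,b)$ and moves to state $x(w,b)$. The \emph{cost} of the walk is the total paid.

\begin{prop}\label{walks}
Let $r>0$. If $w_0\neq0$ then $H^n(G,L(r))=0$ for all $n$. Otherwise $\dim H^n(G,L(r))$ is the number of walks of cost $n$ which start in state $0$ and read the word of $r$.
\end{prop}

\begin{proof}
By \cite[II.4.13]{J}, $\Ext^n_G(\Delta(x),K)$ is $K$ if $n=x=0$ and is zero otherwise. Iterating Proposition \ref{parker}, we find that $\dim H^n(G,L(r))$ counts the eventually zero sequences $0=x_0,x_1,\dots$ of non-negative integers with the following property: if $b_k=\lfloor x_k/p\rfloor$ and $a_k=x_{k+1}-b_k$, then each $a_k$ is admissible for $(x_k,r^{(k)})$, and $\sum a_k=n$.

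We claim that admissibility for all $k$ is equivalent to the conditions
\begin{equation}\label{path}
x_k=x(w_k,b_k),\qquad b_k\leq x_{k+1},\qquad b_k=x_{k+1}\text{ if }w_k=p-1
\end{equation}
for all $k$. This is immediate for $p=2$. For odd $p$ we use downward induction, carrying along the congruence $x_{k+1}\equiv r^{(k+1)}\pmod2$. Given this congruence, $a_k$ is even exactly when $b_k\equiv r^{(k+1)}$. As $r^{(k)}=x(w_k,r^{(k+1)})$, admissibility of $a_k$ is then the same as (\ref{path}). The congruence passes to $k$, since $x(w,b)\equiv w$ for $w\leq p-2$ and $x(p-1,b)\equiv b$. This proves the claim.

Now $x_0=0$ forces $w_0=b_0=0$, and then $\sum_{k\geq0}a_k=\sum_{k\geq1}c(w_k,b_k)$. Also (\ref{path}) forces $x_k=0$ for $k>m$. So the sequences $(b_m,\dots,b_1)$ are the walks in the statement.
\end{proof}

\begin{corollary}\label{one}
For odd $p$, we have $M_p(n)=1$ if $n<D$, and $M_p(n)\geq n-D+2$ if $n\geq D$.
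\end{corollary}

\begin{proof}
Take two different walks of cost $n$ on the word of $r$. Since $c(w,\cdot)$ is injective, they differ in at least two positions. At each such position their two payments add up to at least $c(w,0)+c(w,1)\geq D-1$. Both take $b=0$ at the first letter and pay at least $1$ there. Hence $2n\geq2(D-1)+2$, that is, $n\geq D$.

On the other hand, $1^n$ has a walk of cost $n$. If $n\geq D$ and $N=n-D+3$, then $1^N$ has $N-1$ walks in which one $b$ is $1$ and the others are $0$, and each costs $n$.
\end{proof}

Characteristic two can now be settled.

\begin{prop}\label{two}
Parts (i), (ii) and (iii) of Theorem 1 hold for $p=2$. Moreover $P_n<[t^n]P(t)^2$ for $n\geq3$.
\end{prop}

\begin{proof}
In the notation of the proof of Proposition \ref{walks} we have $2x_{k+1}=x_k-r_k+2a_k$. Hence $\sum a_k2^{k+1}=r$, and $a_k=0$ whenever $r_k=1$. Conversely, given integers $a_k\geq0$ with these properties, put
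\[x_k=2^{-k}\sum_{j<k}(2a_j-r_j)2^j=r^{(k)}-\sum_{j\geq k}a_j2^{j+1-k}.\]
The first expression exceeds $-1$. The second is an integer congruent to $r_k$ modulo $2$, and is eventually zero. Therefore $\dim H^n(G,L(r))$ is the number of partitions of $r$ into $n$ parts of the form $2^{j+1}$ with $r_j=0$.

Let $r=2^{e_1}+\dots+2^{e_k}$ with $e_1>\dots>e_k$, and list the parts of such a partition in decreasing order. Each part is at most $2^{e_1}$, and each partial sum is a multiple of the next part. So some partial sum equals $2^{e_1}$. Continuing in this way, we cut the list into partitions of $2^{e_1},\dots,2^{e_k}$. Thus
\begin{equation}\label{Pk}\dim H^n(G,L(r))\leq[t^n]P(t)^k.\end{equation}
If a partition of $2^e$ into powers of $2$ has a part $2^f$, then it has at least $e-f$ other parts, because $2^e-2^f$ has $e-f$ non-zero binary digits. With at most $n$ parts, all parts therefore lie in $[2^{e-n+1},2^e]$. When the $e_i$ are $n+1,\dots,k(n+1)$, these intervals are disjoint and every power of $2$ in them is a permitted part. So (\ref{Pk}) is then an equality, proving (iii). Part (i) follows, since $[t^n]P^{n-1}=n-1$ for $n\geq2$.

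The same cutting procedure splits a partition of $1$ with $n\geq3$ parts into an ordered pair of partitions of $1/2$. The second member is never a single part, so $P_n<[t^n]P^2$.

Applying Proposition \ref{walks} to the case $k=1$ of (iii) gives the following description, for which see also \cite{FP} and \cite{St2}. For $n\geq2$,
\begin{equation}\label{level}
P_n=\#\{(b_1,\dots,b_l):\ b_1=1,\ 1\leq b_{j+1}\leq2b_j,\ \textstyle\sum b_j=n-1\}.
\end{equation}
So $P$ converges for $|t|<1/2$. Its first five terms give $P(0.49)>1$, whence $\rho_2$ exists and is less than $0.49$. The inequality in (ii) now follows from (\ref{Pk}).

Finally, $(P_n\rho_2^n)_{n\geq1}$ is a probability distribution of span $1$, with finite mean $\mu$ and finite variance $\sigma^2>0$. The local limit theorem \cite[\S49]{GK} says that
\[\rho_2^n[t^n]P^k=(2\pi\sigma^2k)^{-1/2}\big(e^{-(n-\mu k)^2/(2\sigma^2k)}+o(1)\big)\]
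as $k\to\infty$, uniformly in $n$. The left side is also at most $(\rho_2/0.49)^nP(0.49)^k$, which is exponentially small in $n$ when $k/n$ is below a suitable constant. So its maximum over $k$ is asymptotic to $\sqrt{\mu/(2\pi\sigma^2n)}$.
\end{proof}

For the rest of the proof of Theorem 1, $p$ is odd. If $t>0$ and $t+t^{D-2}\leq1$, then $t^D\leq t^2(1-t)\leq4/27$, and so
\[\sum_{b\geq2}t^{c(1,b)}=\frac{t^D(t+t^{D-2})}{1-t^D}\leq\frac4{23},\qquad t+t^{D-2}<A_p(t)\leq t+\frac{23}{19}\,t^{D-2}.\]
Hence $\rho=\rho_p$ exists and $\rho+\rho^{D-2}<1$. The upper bound for $A_p$, together with $A_3(t)\geq t+t^2+t^7+t^8$, gives
\begin{equation}\label{rho}
0.58<\rho_3<0.6,\qquad\rho_5>3/4,\qquad\rho_p>4/5\quad(p\geq7).
\end{equation}
Put
\[q=1-\rho,\qquad y=\rho^{D-2}<q,\qquad Q=\rho^D=\rho^2y,\]
and let $S_w=\sum_{b\geq2}\rho^{c(w,b)}$ for $w=0,1$. By (\ref{cost}),
\[S_1=\frac{Q(\rho+y)}{1-Q}\ \leq\ S_0=\frac{Q(1+\rho y)}{1-Q}\ \leq\ q,\]
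where the last inequality follows from $Q(1+\rho q+q)\leq q\rho^2(2-\rho^2)\leq q$. Let $\Phi=1/(1-S_0)$, so that $\Phi\leq1/\rho$.

For $|t|<1$ and a letter $w$, define an operator on bounded functions of the state by
\[T_w(t)\varphi(x)=\sum_bt^{c(w,b)}\varphi(x(w,b)),\]
where $b$ runs over the choices allowed on reading $w$ in state $x$. For a word $u$, let $T_u(t)$ be the product of these operators in reading order. If $u$ is the word of $r$, then Proposition \ref{walks} says that
\begin{equation}\label{series}
\sum_nt^n\dim H^n(G,L(r))=T_u(t)\mathbf 1(0),
\end{equation}
where $\mathbf 1$ is the constant function. We abbreviate $T_u(\rho)$ to $T_u$.

For $x\geq1$, let $h(x)$ be the sum of $\rho^{\rm cost}$ over all walks from $x$, of any length $\geq0$, which read only the letter $1$ and have every $b\geq2$. Define $f(x)$ in the same way with the letter $0$. Put $h(0)=f(0)=\rho$. Both functions are non-decreasing and at most $\Phi$, and $h(1)=f(1)=1$. For $x\geq1$,
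\begin{equation}\label{hrec}
h(x)=1+\sum_{2\leq b\leq x}\rho^{c(1,b)}h(x(1,b)).
\end{equation}
Put $a=h(2p-3)$ and $X=\Phi/a$. The equation $A_p(\rho)=1$ says that
\begin{equation}\label{ya}ya=q,\qquad\text{and hence}\qquad Q\Phi=\rho^2qX.\end{equation}
Since $\sum_{b\geq2p-2}\rho^{c(1,b)}=Q^{p-2}S_1\leq Qq$, we have $h\leq\bar a$, where $\bar a=a+Qq/\rho$. Here $Qq/\rho\leq\rho q^2$. Also $Qq/\rho=aQy/\rho\leq a\rho Q$ and $a\geq h(2)\geq1+\rho Q$. Thus
\begin{equation}\label{abar}\bar a\leq a(1+\rho q^2),\qquad\bar a\leq a^2.\end{equation}

The next two lemmas show that $T_1$ fixes $h$ and that no other $T_w$ increases it.

\begin{lemma}\label{zero}
We have $T_1h=h$ and $T_0h\leq h$. Moreover $T_0h(x)\leq h(x)-q^3$ for all $x\geq1$, and $T_0h(1)\leq1-0.85q^2$.
\end{lemma}

\begin{proof}
The equation $T_1h=h$ follows from (\ref{hrec}) and (\ref{ya}). Compare the sums $T_1h(x)$ and $T_0h(x)$ term by term. The terms with $b=0$ agree. The difference is at least $Q^m\rho^{-2}(a-\rho\bar a)$ for $b=2m-1$. For $b=2m$ it is
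\[Q^m\big(\rho h(2pm+1)-h(2pm)\big)\geq-Q^mq\bar a.\]
As $\rho+\rho^2q=1-q^2(1+\rho)$, it follows from (\ref{abar}) that the term $b=2m-1$, alone or together with $b=2m$, contributes at least
\[Q^m\rho^{-2}\big(a-(\rho+\rho^2q)\bar a\big)\geq Q^m\rho^{-2}aq^2=Q^{m-1}q^3.\]
Lastly, $1-T_0h(1)\geq y(a-\rho\bar a)\geq q^2(1-\rho^2q)\geq\frac{23}{27}q^2$.
\end{proof}

Put $\eps=(X-1)(1-\rho/\Phi)$. Let $\delta=q^2/20$ if $p=3$ or $5$, and $\delta=q^2/5$ if $p\geq7$.

\begin{lemma}\label{loss}
We have $T_1f\leq(1+\eps)h$. For every letter $w\geq2$, each of the functions
\[(1+\eps)T_1T_0h,\qquad T_wf,\qquad(1+\eps)T_wh\]
is at most $(1-\delta)h$.
\end{lemma}

\begin{proof}
For $b\geq1$ we have $f(x(1,b))\leq\Phi\leq Xh(x(1,b))$. Hence $T_1f\leq\rho+X(h-\rho)\leq(1+\eps)h$.

We next bound $\eps$. If $p=3$, then (\ref{rho}) gives $\Phi\leq11/9$ and $a=q/\rho^2\geq10/9$. So $X\leq1.1$, $\rho/\Phi\geq0.47$ and $\eps\leq0.053$. If $p\geq5$, then (\ref{hrec}) gives $a\geq1+aS_1(1-Q^{p-2})$, whence
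\[\frac1a-\frac1\Phi\leq S_0-S_1+S_1Q^3\leq\frac{Q\big(q(1-y)+Q^3\big)}{1-Q}\leq Qq.\]
The last step uses $Q^3\leq yq^2\leq q(y-Q)$. By (\ref{ya}) we get $X\leq1+\rho^2q^2X$. Since $\rho q\leq3/16$ and $\rho/\Phi\geq\rho^2$, we obtain for $p\geq5$
\begin{equation}\label{X}
X\leq1.04,\qquad X-1\leq1.04\rho^2q^2,\qquad\eps\leq1.04q^2\rho^2(1-\rho^2)\leq0.26q^2.
\end{equation}

Applying the last assertion of Lemma \ref{zero} to the term $b=0$ of $T_1$ gives
\[T_1T_0h\leq h-0.85\rho q^2\leq(1-0.85q^2\rho/\Phi)h.\]
The number $0.85q^2\rho/\Phi$ is at least $0.063$ for $p=3$, at least $0.47q^2$ for $p=5$, and at least $0.54q^2$ for $p\geq7$. In each case it exceeds $\eps+\delta$, which deals with the first function.

Let $\varphi$ be $f$ or $h$. Then $T_{p-1}\varphi\leq\rho^{p-1}\Phi\leq\rho^{p-2}\Phi h$. Here $\rho^{p-2}\Phi\leq0.74$ if $p=3$, and $(\rho^{p-2}\Phi)^2\leq q/\rho^2\leq4/9$ if $p\geq5$. This suffices for $w=p-1$.

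There remains the case $2\leq w\leq p-2$, in which $p\geq5$. We claim that
\begin{equation}\label{margin}
h-T_w\varphi\geq m_w(\varphi),\quad\text{where}\quad m_w(\varphi)=1-\rho^w\varphi(w)-\Phi\rho^{D-1-w}.
\end{equation}
This is clear at $x=1$, and it holds at $x=0$ since $\Phi\rho^{D-1-w}\geq q$. For $x\geq2$ it is enough, by (\ref{hrec}), to show that
\[\sum_{2\leq b\leq x}\big(\rho^{c(1,b)}/X-\rho^{c(w,b)}\big)\geq0.\]
Each term with $b$ even is non-negative, because $X\leq1/\rho$. The function $\rho^w+\rho^{D-1-w}$ decreases for $w\leq p-2$, and $1/X\geq1-\rho^2q^2$. So the terms $b=2m$ and $b=2m+1$ add up to at least $Q^m$ times
\[(\rho+y)(1-\rho^2q^2)-\rho^2-y/\rho\ \geq\ q(\rho-q/\rho-q)>0.\]
This proves (\ref{margin}).

For $w=2$ we use $f(2)\leq1+\rho^2qX$ and $h(2)\leq1+\rho^3qX$. By (\ref{X}) and $q\rho^6\leq1/16$, we have $(X-1)(\rho^4+\rho^{-1})\leq0.26q$. Therefore
\begin{align*}
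m_2(f)&\geq q\big(1+\rho-X(\rho^4+\rho^{-1})\big)\geq q^2(\rho+\rho^2+\rho^3-\rho^{-1}-0.26),\\
m_2(h)&\geq q\big(1+\rho-X(\rho^5+\rho^{-1})\big)\geq q^2(\rho+\rho^2+\rho^3+\rho^4-\rho^{-1}-0.26).
\end{align*}
The final brackets increase with $\rho$. For $w\geq3$ we use
\[\Phi=1+\Phi S_0=1+\rho^2qX\frac{1+\rho y}{1-Q}\leq1+1.44\rho^2q,\]
which holds since $\rho y\leq3/16$ and $Q\leq9/64$. It gives
\[m_w(\varphi)\geq1-\Phi(\rho^3+\rho^{D-4})\geq q(1+\rho+\rho^2-1.44\rho^5-1.04\rho^{-2})\geq0.12q,\]
because the last bracket is concave on $[3/4,1]$ and exceeds $0.12$ at both ends. By (\ref{rho}) we obtain, for all $2\leq w\leq p-2$, the lower bounds
\[\begin{array}{c|cc}&\rho\,m_w(f)&\rho\,m_w(h)\\\hline p=5&0.10q^2&0.33q^2\\ p\geq7&0.35q^2&0.48q^2\end{array}\]
As $\rho h\leq1$, (\ref{margin}) gives $T_w\varphi\leq(1-\rho\,m_w(\varphi))h$. The entries for $f$ exceed $\delta$ and those for $h$ exceed $\eps+\delta$, as required.
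\end{proof}

In particular $T_wh\leq h$ for every letter $w$. Since $\mathbf 1\leq h/\rho$ and $h(0)=\rho$, (\ref{series}) yields

\begin{corollary}\label{kraft}
$\sum_n\rho^n\dim H^n(G,V)\leq1$ for every irreducible $G$-module $V$.
\end{corollary}

To identify the extremal modules we must account for zeros at the end of a word. Call a non-empty word $v$ a \emph{core} if its first and last letters are non-zero. A walk reading zeros stays in state $0$, at no cost, once it has chosen $b=0$. So $T_0(t)^j\mathbf 1(x)$ increases coefficientwise with $j$ to the series $g(x;t)$ which counts by cost the walks from $x$, of any length, that read zeros and have every $b\geq1$. As $\sum_{b\geq1}\rho^{c(0,b)}=\rho y+S_0\leq1-\rho^2$, there are $\rho'\in(\rho,1)$ and $B\geq1$ such that
\begin{equation}\label{bounded}
T_w(t),\ T_0(t)^j\text{ and }g(\cdot\,;t)\text{ have norm at most }B\text{ for all }w,j\text{ and }|t|\leq\rho'.
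\end{equation}
Here and below we use the norm $\|\varphi\|=\sup_x|\varphi(x)|/h(x)$. For a core $v$ put
\[E_v(t)=\big(T_v(t)g(\cdot\,;t)\big)(0).\]
If $r$ has word $v0^j$, then $\dim H^n(G,L(r))\leq[t^n]E_v$, with equality for $j\geq n$. Hence
\begin{equation}\label{Mcore}M_p(n)=\max_v\,[t^n]E_v\qquad(n\geq1).\end{equation}

Let $d=\gcd(3,p-1)$. By (\ref{cost}), every $c(1,b)$ is congruent to $1$ modulo $d$, so we have to keep track of degrees modulo $d$. For a power series $E$, let $E^{\langle j\rangle}$ be the sum of its terms of degree congruent to $j$ modulo $d$, evaluated at $t=\rho$. Put $\Lambda=\rho\,g(1;\rho)$ if $d=1$, and $\Lambda=\rho$ if $d=3$.

\begin{prop}\label{gap}
We have $E_{1^N}^{\langle N\rangle}\geq\Lambda$ for all $N\geq1$. If $v$ is a core not of the form $1^N$, then $E_v^{\langle j\rangle}\leq(1-\delta/10)\Lambda$ for all $j$.
\end{prop}

\begin{proof}
Let $f_0(x)$ be the part of $f(x)$ coming from walks in which every $b$ is even. Since $f_0(2pm)=f_0(2pm+1)$, we have
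\[f_0(x)=1+\sum_{1\leq m\leq x/2}Q^mf_0(2pm+1).\]
By (\ref{abar}), $yh\leq ya^2=qa$. So for odd $x$, (\ref{hrec}) gives
\begin{align*}
h(x)&=1+\sum_{1\leq m\leq x/2}Q^m\big(\rho h(2pm+1)+yh(2pm+2p-3)\big)\\
&\leq1+\sum_{1\leq m\leq x/2}Q^mh(2pm+1).
\end{align*}
Subtract and take the supremum over odd $x$. As $Q/(1-Q)<1$, we find that $h\leq f_0$ on odd states. Every $x(1,b)$ is odd, and hence
\begin{equation}\label{even}T_1^Nf(0)\geq T_1^Nf_0(0)\geq T_1^Nh(0)=\rho.\end{equation}

Let $f(x;t)$ be defined like $f(x)$, with $t$ in place of $\rho$. Cut a walk just before its first step with $b=1$, or at its end if there is no such step. This shows that $g(x;t)=f(x;t)g(1;t)$ for $x\geq1$. A walk on a core ends in a positive state, so
\begin{equation}\label{factor}E_v(t)=g(1;t)\cdot\big(T_v(t)f(\cdot\,;t)\big)(0).\end{equation}
If $d=1$, the first assertion follows from (\ref{even}) and (\ref{factor}). If $d=3$, it follows from (\ref{even}) because all the walks counted by $T_1^Nf_0(0)$ have cost congruent to $N$.

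Now let $v$ be a core not of the form $1^N$. Either $v$ ends in a letter $w\geq2$, or $v=v'1$ where $v'$ contains a letter $w\geq2$ or the consecutive letters $10$. In each case Lemmas \ref{zero} and \ref{loss} give $T_vf\leq(1-\delta)h$. By (\ref{factor}),
\[E_v^{\langle j\rangle}\leq(1-\delta)\rho\max_l g(1;t)^{\langle l\rangle}.\]
This finishes the case $d=1$.

Let $d=3$, so that $p\geq7$. A walk counted by $g(1;t)$ is a succession of segments, each consisting of one odd $b$ followed by some even ones. Each segment has cost congruent to $-1$ modulo $3$. The sum of $\rho^{\rm cost}$ over all possible segments is at most
\[\omega=\frac{\rho y\Phi}{1-Q}=\frac{\rho qX}{1-Q}\leq1.2\rho q,\]
since $Q\leq\rho^2q\leq0.128$. As $\rho^3q\leq0.1024$, we get $\omega^3\leq0.18q^2$. Every $g(1;t)^{\langle l\rangle}$ is at most $1/(1-\omega^3)$, and therefore
\[E_v^{\langle j\rangle}\leq\rho\,\frac{1-0.2q^2}{1-0.18q^2}\leq(1-\delta/10)\rho.\qedhere\]
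\end{proof}

It remains to pass from values at $\rho$ to single coefficients. Write a core as
\[v=1^{N_0}z_11^{N_1}\cdots z_k1^{N_k},\qquad N=N_0+\dots+N_k,\]
where $N_j\geq0$ and each $z_j$ is either one letter $w\geq2$ or a maximal run of zeros. For real $\theta$ write $T_u[\theta]=T_u(\rho e^{i\theta})$, an operator of norm at most $1$. We shall use Cauchy's formula
\begin{equation}\label{cauchy}
\rho^n[t^n]E_v=\frac1{2\pi}\int_{-\pi}^{\pi}E_v(\rho e^{i\theta})e^{-in\theta}\,d\theta.
\end{equation}

\begin{lemma}\label{rough}
There are $\alpha,C>0$ and $0<\eta<1$, depending only on $p$, such that for all large $n$ and all cores $v$,
\[\rho^n[t^n]E_v\leq\begin{cases}C\eta^n&\text{if }N<\alpha n,\\ C\eta^k/\sqrt n&\text{if }N\geq\alpha n.\end{cases}\]
\end{lemma}

\begin{proof}
From any state, the word $1111$ can be read with the choices $(0,0,0,0)$, $(0,1,0,0)$ or $(0,1,2,0)$. These walks all end in state $1$, and they cost $4$, $D+1$ and $2D+1$. So if $\|\varphi\|\leq1$, then
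\[\big|T_1[\theta]^4\varphi(x)\big|\leq h(x)-\rho^{2D+1}\big(3-|1+e^{i(D-3)\theta}+e^{i(2D-3)\theta}|\big).\]
Let $|\theta|_d$ be the distance from $\theta$ to $(2\pi/d)\mathbb Z$. As $\gcd(D-3,2D-3)=d$, there is $\kappa>0$ with
\begin{equation}\label{contract}\|T_1[\theta]^4\|\leq e^{-\kappa|\theta|_d^2}.\end{equation}
For $w\geq2$ we have $\|T_w[\theta]\|\leq1-\delta$. A maximal run of zeros in $v$ follows a non-zero letter, so it is entered in a positive state, and on positive states $T_0^jh\leq(1-\rho q^3)h$ for $j\geq1$ by Lemma \ref{zero}. Finally $\|g(\cdot\,;\rho e^{i\theta})\|\leq\|\mathbf 1\|=1/\rho$. Hence there is $\eta_0<1$ with
\begin{equation}\label{dom}
|E_v(\rho e^{i\theta})|\leq\eta_0^k\exp\Big(-\kappa|\theta|_d^2\sum_j\lfloor N_j/4\rfloor\Big).
\end{equation}
In particular $\rho^n[t^n]E_v\leq\eta_0^k$. By (\ref{bounded}) we also have $\rho^n[t^n]E_v\leq(\rho/\rho')^nB^{N+k+1}$.

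Choose $\alpha$ with $B^{2\alpha}<\rho'/\rho$. If $N<\alpha n$, then one of these last two bounds is exponentially small in $n$, according as $k\geq\alpha n$ or not. Let $N\geq\alpha n$. If $k\geq\alpha n/4$, then $\eta_0^k=O(\eta_0^{k/2}/\sqrt n)$. Otherwise $\sum\lfloor N_j/4\rfloor\geq(N-3k-3)/4\geq\alpha n/20$ for large $n$, and (\ref{cauchy}) and (\ref{dom}) give the bound $O(\eta_0^k/\sqrt n)$.
\end{proof}

\begin{prop}\label{llt}
There are $\mu,\sigma>0$, depending only on $p$, with the following property. Fix $k_0$. Then as $N\to\infty$,
\[\rho^n[t^n]E_v=\frac d{\sqrt{2\pi\sigma^2N}}\Big(E_v^{\langle n\rangle}e^{-(n-\mu N)^2/(2\sigma^2N)}+o(1)\Big),\]
uniformly in $n$ and in the cores $v$ with $k\leq k_0$.
\end{prop}

\begin{proof}
Since $T_1h=h$, the operator $\varphi\mapsto T_1(h\varphi)/h$ is a Markov operator. Its transition probability from any state $x$ to state $1$ is $\rho/h(x)\geq\rho^2$. It therefore shrinks the oscillation of a function by a factor of at most $1-\rho^2$, and so the powers $T_1^j$ converge geometrically in norm to a projection of rank one.

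By analytic perturbation of an isolated simple eigenvalue \cite[VII.1.3]{Kato}, for $t$ near $\rho$ and $j\geq1$ we have
\[T_1(t)^j=\lambda(t)^j\big(\Pi(t)+R(t)^j\big).\]
Here $\lambda,\Pi,R$ are analytic, $\lambda(\rho)=1$, $\Pi(t)$ is a projection of rank one, and $\|R(t)^j\|\to0$ geometrically, uniformly in $t$. Consequently
\begin{equation}\label{unif}
\lambda(t)^{-j}T_1(t)^j\to T_1^j\quad\text{as }t\to\rho,\text{ uniformly in }j\geq0.
\end{equation}
As $\lambda(t)$ is real for real $t$, we may write
\[\log\lambda(\rho e^{i\theta})=i\mu\theta-\sigma^2\theta^2/2+O(\theta^3)\]
with $\mu$ and $\sigma^2$ real. By (\ref{contract}), $\sigma^2>0$. For real $t\geq\rho$ we have $T_1(t)h\geq(t/\rho)h$, so the spectral radius $\lambda(t)$ is at least $t/\rho$. Thus $\mu\geq1$.

Let $\theta_0\in(2\pi/d)\mathbb Z$. Then $T_1[\theta_0+\theta]=e^{i\theta_0}T_1[\theta]$. By (\ref{bounded}) and Cauchy's estimates, the operators $T_{z_j}[\theta]$ and the function $g(\cdot\,;\rho e^{i\theta})$ are Lipschitz in $\theta$, with a constant independent of $v$. Apply (\ref{unif}) to each of the at most $k_0+1$ factors $T_1^{N_j}$. This gives
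\[E_v(\rho e^{i(\theta_0+\theta)})=\lambda(\rho e^{i\theta})^N\big(E_v(\rho e^{i\theta_0})+o(1)\big)\quad\text{as }\theta\to0,\]
uniformly in $v$. For $\theta=\tau/\sqrt N$ with $\tau$ bounded, the right side is
\[e^{i\mu\tau\sqrt N}\big(e^{-\sigma^2\tau^2/2}E_v(\rho e^{i\theta_0})+o(1)\big).\]
Split the circle in (\ref{cauchy}) into $d$ equal arcs centred at the points $\theta_0$, and make this substitution on each. By (\ref{dom}), for large $N$ the integrands are bounded by $e^{-\kappa\tau^2/8}$. So the arc at $\theta_0$ contributes
\[(2\pi\sigma^2N)^{-1/2}\Big(e^{-in\theta_0}E_v(\rho e^{i\theta_0})\,e^{-(n-\mu N)^2/(2\sigma^2N)}+o(1)\Big),\]
uniformly in $n$ and $v$. Finally, $\sum_{\theta_0}e^{-in\theta_0}E_v(\rho e^{i\theta_0})=dE_v^{\langle n\rangle}$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition \ref{two} we may take $p$ odd. Part (i) follows from Corollary \ref{one}, and the inequality in (ii) is Corollary \ref{kraft}.

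Let $g_j(x)=g(x;t)^{\langle j\rangle}$. Then $E_{1^N}^{\langle N+j\rangle}=T_1^Ng_j(0)$, which converges as $N\to\infty$, say to $\Lambda_j$. Put $\Lambda^*=\max_j\Lambda_j$. By Proposition \ref{gap}, $\Lambda^*\geq\Lambda>0$. Define
\[C_p=d\Lambda^*\sqrt{\frac{\mu}{2\pi\sigma^2}},\qquad Y(v,n)=\sqrt n\,\rho^n[t^n]E_v.\]
By Lemma \ref{rough} we can fix $k_0$ so that, for all large $n$, every core with $N<\alpha n$ or $k>k_0$ has $Y(v,n)\leq C_p/2$. Proposition \ref{llt} applies to the remaining cores, and
\[\sup_{N\geq\alpha n}\sqrt{n/N}\;e^{-(n-\mu N)^2/(2\sigma^2N)}\to\sqrt\mu\qquad(n\to\infty).\]
Hence $Y(1^N,n)\leq C_p+o(1)$ uniformly in $N$. Choosing $N=n/\mu+O(1)$ with $\Lambda_{n-N}=\Lambda^*$, we see that $\max_NY(1^N,n)\to C_p$. For all other cores, Proposition \ref{gap} gives
\[Y(v,n)\leq(1-\delta/10)C_p+o(1)\]
uniformly in $v$. By (\ref{Mcore}), $M_p(n)\sim C_p\rho^{-n}/\sqrt n$. Moreover, for large $n$ the maximum can be attained only by words $1^N0^j$, and these belong to the modules $W_N^{[j]}$. This proves (ii) and (iv).
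\end{proof}

\begin{proof}[Proof of Corollary 2]
For $n\leq2$ the statement follows from Theorem 1(i). Let $n\geq3$. By Proposition \ref{two}, it is enough to show that $M_p(n)<M_2(n)$ for odd $p$.

Suppose that the word of $r$ has $k$ non-zero letters. Cut it into $k$ blocks, each a non-zero letter followed by zeros. A walk is determined by its payments. Within a block, the non-zero payments are a positive integer followed by a sequence, possibly empty, of integers at least $D-1\geq3$, and they occupy the first positions of the block. Therefore
\begin{equation}\label{Uk}
\dim H^n(G,L(r))\leq[t^n]U(t)^k,\qquad U(t)=\frac t{1-t}\Big(1-\frac{t^3}{1-t}\Big)^{-1}=\frac t{1-t-t^3}.
\end{equation}
The coefficients of $U$ satisfy $U_1=U_2=U_3=1$ and $U_m=U_{m-1}+U_{m-3}$. Allowing only $b_j\in\{1,2\}$ in (\ref{level}) shows that $P_m\geq F_m$, where $F_1=F_2=F_3=1$ and $F_m=F_{m-1}+F_{m-2}$ for $m\geq4$. By induction $U_m\leq F_m\leq P_m$. So the right side of (\ref{Uk}) is at most $[t^n]P^k\leq M_2(n)$.

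If $k\geq n$, then $[t^n]P^k\leq1<M_2(n)$. If $k=1$, then $[t^n]P^k=P_n<M_2(n)$. Finally let $2\leq k<n$. Then $[t^n]U^k$ counts some lists of payments beginning with $1$ and some beginning with $2$, whereas all walks on the word of $r$ make the same first payment. So (\ref{Uk}) is strict. In every case $\dim H^n(G,L(r))<M_2(n)$.
\end{proof}

\end{document}
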